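\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\title[\null]{The exact order of local approximations of inverse block Toeplitz matrices for processes with several memory parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact order of the column sums of the difference between the inverse of a finite block Toeplitz matrix and the inverse of its semi-infinite counterpart. The symbol may have several singular frequencies, and memory parameters that vary with the direction. If $d$ is the smallest memory parameter, the $t$-th column sum at size $n$ has order $n^dt^{-d}(n+1-t)^{-2d}$ for $d>0$ and $(nt)^{-d}$ for $d<0$. This improves a theorem of Inoue and Yang, even for the ARFIMA$(0,d,0)$ model. As an application, we prove Baxter's inequality for long-memory vector ARFIMA processes with distinct differencing orders, a case left open by Inoue, Kasahara and Pourahmadi.
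\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $\sigma$ for normalized Lebesgue measure on $\T$. Let $w:\T\to\C^{q\times q}$ be the spectral density of a $q$-variate stationary process $\{X_k\}$, and put
\[
\gamma(k):=\int_\T z^{-k}w(z)\,d\sigma,\qquad T_n(w):=(\gamma(s-t))_{1\le s,t\le n}.
\]
When $\log\det w$ is integrable, $w=h^*h$ on $\T$ for a matrix function $h$ with entries in the Hardy class $H_2$ and with $\det h$ outer. Moreover, the functions $hf$, with $f$ a $\C^q$-valued polynomial, are dense in $H_2^q$ (see \cite{HL,WM}). Let $b(z):=h(z)^{-1}=\sum_{k\ge0}b_kz^k$. The inverse of the semi-infinite Toeplitz matrix $T_\infty(w)$ has the blocks
\begin{equation}\label{eq:Tinf}
(T_\infty(w)^{-1})^{s,t}=\sum_{\ell=1}^{s\wedge t}b_{s-\ell}b_{t-\ell}^*,\qquad s,t\in\N.
\end{equation}
These are the limits of the blocks of $T_n(w)^{-1}$, and we take (\ref{eq:Tinf}) as the definition of $T_\infty(w)^{-1}$. With $\|\cdot\|$ the spectral norm, the quantities to be studied are
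\[
\Theta_n^{s,t}:=(T_\infty(w)^{-1})^{s,t}-(T_n(w)^{-1})^{s,t},\qquad
\Delta_n^{s,t}:=\|\Theta_n^{s,t}\|,\qquad
C_{t,n}:=\sum_{s=1}^n\Delta_n^{s,t}.
\]

Inoue and Yang \cite{IY} considered vector ARFIMA symbols with one memory parameter $d\in(0,1/2)$:
\[
w(z)=|1-z|^{-2d}g(z)g(z)^*,\tag{F$_d$}
\]
where $g$ is rational and neither $g$ nor $g^{-1}$ has a pole in $\overline\D$. For $\delta\in(0,1)$, their main theorem states that
\begin{equation}\label{eq:IY}
C_{t,n}\le
\begin{cases}
M(nt)^{-d},& t\le\delta n,\\
M\min\{1,\ n^{(1/2)-d}(n+1-t)^{-(1/2)-d}\},& t>\delta n.
\end{cases}
\end{equation}
They gave numerical evidence that the first bound is tight for the ARFIMA$(0,d,0)$ model.

We work with a much larger class. Let $Z\subset\T$ be a finite nonempty set. \emph{Throughout, $w$ is positive definite and of class $C^2$ on $\T\setminus Z$}, and derivatives on $\T$ are taken with respect to the angle. We say that $w$ satisfies (H) if, for each $\zeta\in Z$ and all small $\theta\ne0$,
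\[
w(\zeta e^{i\theta})=V_\zeta^*\,|\theta|^{-D_\zeta}G_\zeta(\theta)|\theta|^{-D_\zeta}\,V_\zeta.\tag{H}
\]
Here $V_\zeta$ is an invertible matrix, $D_\zeta$ is a real diagonal matrix with entries less than $1/2$, and
\[
G_\zeta(\theta)=G_\zeta^\pm+O(|\theta|^\epsilon),\qquad G_\zeta^{(k)}(\theta)=O(|\theta|^{-k})\quad(k=1,2),\qquad\theta\to\pm0,
\]
for some $\epsilon\in(0,1]$ and positive definite matrices $G_\zeta^\pm$. Under (H), $d$ denotes \emph{the smallest diagonal entry of all the $D_\zeta$}. The class (H) contains (F$_d$). It also contains vector ARFIMA models with distinct differencing orders, fractionally cointegrated models, and models with cyclical long memory (Remark \ref{rem:ex}).

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(H)} with $d\ne0$, and put
\[
\omega_{t,n}:=
\begin{cases}
n^dt^{-d}(n+1-t)^{-2d},&0<d<1/2,\\
(nt)^{-d},&d<0.
\end{cases}
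\]
There are $M\in(0,\infty)$ and $t_0\in\N$, depending only on $w$, such that
\[
C_{t,n}\le M\omega_{t,n}\quad(1\le t\le n),\qquad
C_{t,n}\ge M^{-1}\omega_{t,n}\quad(t_0\le t\le n).
\]
\end{theorem}

Thus, under (F$_d$), the first bound in (\ref{eq:IY}) has the right order for every symbol once $t\ge t_0$, whereas the second can be replaced by $M(n+1-t)^{-2d}$. For instance, when $n+1-t$ is about $n^{(1-2d)/(1+2d)}$, (\ref{eq:IY}) gives only $O(1)$, while $C_{t,n}$ decays like a power of $n$. The upper bound in Theorem \ref{thm:main} is a special case of an entrywise bound that needs no power law at all (Theorem \ref{thm:general}). In the borderline case $d=0$ we obtain a logarithmic upper bound, which we do not claim to be optimal.

Under (F$_d$) we can also find the constants. In this case $h=(1-z)^{-d}g_\sharp$, where $g_\sharp$ has the same properties as $g$ (see \cite[Section 6.2]{IKP}). For $x,y\in[0,1)$, put
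\[
k(x,y):=\int_1^\infty\frac{u^{2d}\,du}{(u-x)^{1+d}(u-y)^{1+d}},\qquad
\Phi(y):=\frac{d^2}{\Gamma(1-d)}\int_0^1x^{-d}k(x,y)\,dx.
\]

\begin{theorem}\label{thm:const}
Assume {\rm(F$_d$)} with $d\in(0,1/2)$, and let $\delta\in(0,1)$. As $n\to\infty$, uniformly in $1\le t\le\delta n$,
\[
n^dC_{t,n}=\Phi(t/n)\,\|g_\sharp(1)^{-1}(b_0+\dots+b_{t-1})^*\|+o(t^{-d}).
\]
In particular, $n^dC_{1,n}\to\Phi(0)\|g_\sharp(1)^{-1}b_0^*\|$ and, for $0<y<1$,
\[
n^{2d}C_{[ny],n}\to\frac{\Phi(y)}{y^d\,\Gamma(1-d)}\|g(1)^{-1}\|^2.
\]
\end{theorem}

This proves the existence of the two limits observed numerically in \cite{IY}. It also shows that $t_0$ cannot be dispensed with in Theorem \ref{thm:main}. Indeed, for $q=1$ and $b(z)=(1-z)^d\{1-(1-d)z\}$ we have $b_0+b_1=0$, so that $C_{2,n}=o(n^{-d})$.

For scalar symbols, much is known about the objects we use. Rambour and Seghier \cite{RS} found the asymptotics of the entries of $T_n(w)^{-1}$ and of the coefficients of the orthogonal polynomials when $w$ has one power singularity, and Rambour \cite{R} treated the coefficients for several singularities. The entrywise limit in the interior of the matrix, which underlies Theorem \ref{thm:const}, should be credited to \cite{RS} when $q=1$. Riemann--Hilbert methods give precise asymptotics of the scalar polynomials \cite{MMS,DIK}. In the multivariate long-memory setting, \cite{IKP,IY} use series built from the Fourier coefficients of the phase function (see also \cite{IK,I23}), and they rely on the singular factor of $w$ being scalar.

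We use neither these series nor the phase function. We start from the classical expansion of $T_n(w)^{-1}$ in orthonormal matrix polynomials (see, e.g., \cite{DPS}). The coefficients of these polynomials are estimated by writing errors as inner products of two approximation errors, as in the Aubin--Nitsche duality argument for Galerkin methods. The approximants are de la Vall\'ee Poussin means of $b$. They are controlled by a scale-invariant regularity estimate for $b$, which is insensitive to the non-commutativity of the factors of $w$.

Our main application concerns Baxter's inequality \cite{B} for predictor coefficients. Under long memory it was proved in \cite{IK} for $q=1$ and in \cite{IKP} under (F$_d$); a multistep version is in \cite{Y}. The case of different differencing orders is posed as an open question in \cite[Section 1]{IKP}, and Theorem \ref{thm:Baxter} settles it. We also find the optimal range of $\ell_p$ spaces for the Baxter-type theorem of \cite{IY}.

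Section \ref{sec:2} states the general bounds and deduces Theorem \ref{thm:main} from them. Section \ref{sec:3} contains the applications. The estimates for $b$ are in Section \ref{sec:4}, and the key bound for the orthonormal polynomials is in Section \ref{sec:5}. Sections \ref{sec:6}, \ref{sec:7} and \ref{sec:8} prove the lower bound, Theorem \ref{thm:const} and the applications, respectively.

\section{Bounds for $\Delta_n^{s,t}$ and proof of Theorem \ref{thm:main}}\label{sec:2}

The letters $C$ and $c$ denote positive constants depending only on $w$ and on parameters that have been fixed. We write $A\asymp B$ for $cB\le A\le CB$, also for Hermitian matrices. When $n$ is given, we put
\[
s':=n+1-s,\qquad t':=n+1-t.
\]

Let $\rho(z):=\operatorname{dist}(z,Z)$. Fix $r_0\in(0,1]$ so small that $\rho(\zeta e^{i\theta})=|1-e^{i\theta}|$ for $\zeta\in Z$ and $|\theta|\le r_0$. Our upper bounds need only the following two conditions, for some constant $K$:
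\begin{gather}
\|w^{-1/2}w^{(k)}w^{-1/2}\|\le K\rho^{-k}\quad\mbox{on }\T\setminus Z,\qquad k=1,2,\tag{R}\\
\frac1r\int_{-r}^rw(\zeta e^{i\theta})\,d\theta\le Kw(\zeta e^{\pm ir}),\qquad\zeta\in Z,\ 0<r\le r_0.\tag{A}
\end{gather}
The bounds are expressed through
\[
\mu(u):=\max_{\zeta\in Z}\|w(\zeta e^{ir_0/u})^{-1}\|^{1/2}\quad(u\ge1),\qquad
P_m(s):=\frac{\mu(s\wedge(m+1-s))}{m+1-s}\quad(1\le s\le m).
\]

\begin{theorem}\label{thm:general}
Assume {\rm(R)} and {\rm(A)}. Then
\[
\Delta_n^{s,t}\le C\sum_{m=n+1}^\infty P_m(s)P_m(t),\qquad 1\le s,t\le n.
\]
\end{theorem}

This theorem is proved in Section \ref{sec:5}. For power laws it takes the following form.

\begin{theorem}\label{thm:upper}
Assume {\rm(R)}, {\rm(A)}, and $\mu(u)\le Cu^{-d}$ for some $d<1/2$. Then, for $1\le t\le n$, we have $C_{t,n}\le C\omega_{t,n}$ if $d\ne0$, and $C_{t,n}\le C\log^2(2n/t')$ if $d=0$. If $d>0$, then also
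\begin{equation}\label{eq:entry}
\Delta_n^{s,t}\le C\left(\frac{n^2}{ss'tt'}\right)^d\frac1{s'+t'},\qquad1\le s,t\le n.
\end{equation}
\end{theorem}

\begin{proof}
Since $s\wedge(m+1-s)\asymp s(m+1-s)/m$, we have
\begin{equation}\label{eq:Ppower}
P_m(s)\le C(m/s)^d(m+1-s)^{-1-d}.
\end{equation}
Hence the terms with $m>2n$ in Theorem \ref{thm:general} contribute at most $C(st)^{-d}/n$ to $\Delta_n^{s,t}$, and at most $C(nt)^{-d}$ to $C_{t,n}$. For $m=n+\ell$ with $1\le\ell\le n$, (\ref{eq:Ppower}) gives
\[
P_m(t)\le C\frac{(n/t)^d}{(t'+\ell)^{1+d}},\qquad
\sum_{s=1}^nP_m(s)\le C
\begin{cases}
\ell^{-d},&d>0,\\
\log(2n/\ell),&d=0,\\
n^{-d},&d<0.
\end{cases}
\]
Multiply these bounds and sum over $\ell$. For $d>0$, use $\sum_\ell\ell^{-d}(t'+\ell)^{-1-d}\le C(t')^{-2d}$. For $d<0$, use $\sum_{\ell\le n}(t'+\ell)^{-1-d}\le Cn^{-d}$. For $d=0$, split the sum at $\ell=t'$. This proves the bounds for $C_{t,n}$. Finally, for $d>0$,
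\[
\sum_{\ell\ge1}(s'+\ell)^{-1-d}(t'+\ell)^{-1-d}\le C(s't')^{-d}(s'+t')^{-1},
\]
which gives (\ref{eq:entry}).
\end{proof}

\begin{theorem}\label{thm:lower}
Assume {\rm(H)} with $d\ne0$. There is $t_0\in\N$ such that $C_{t,n}\ge c\,\omega_{t,n}$ for $t_0\le t\le n$.
\end{theorem}

This theorem is proved in Section \ref{sec:6}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (H), near $\zeta$ and omitting the subscript $\zeta$, we have
\[
w\asymp V^*|\theta|^{-2D}V,\qquad w^{(k)}=V^*|\theta|^{-D}O(|\theta|^{-k})|\theta|^{-D}V\quad(k=1,2).
\]
So (R) holds, (A) holds because the entries of $D$ are less than $1/2$, and $\mu(u)\asymp u^{-d}$. Now apply Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\begin{remark}\label{rem:ex}
Let $g_1,g_2$ be invertible $C^2$ matrix functions on $\T$, let $|d_{\zeta,j}|<1/2$, and put
\[
w=g_1\Xi g_2g_2^*\Xi^*g_1^*,\qquad
\Xi(z):=\operatorname{diag}\Bigl(\prod_{\zeta\in Z}(1-\bar\zeta z)^{-d_{\zeta,j}}\Bigr)_{1\le j\le q}.
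\]
The choice $Z=\{1\}$, $g_1=I_q$ gives the vector ARFIMA model with orders $d_{1,1},\dots,d_{1,q}$. Every such $w$ satisfies (H), with $D=D_\zeta=\operatorname{diag}(d_{\zeta,j})$ and $V=g_1(\zeta)^*$. Indeed, near $\zeta$,
\[
g_2^*\Xi^*g_1^*=g_2^*\,\Xi_0\,\{|\theta|^{-D}g_1^*V^{-1}|\theta|^{D}\}\,|\theta|^{-D}V,
\]
where $\Xi_0$ is invertible and smooth up to $\theta=0$ on each side. The factor in braces minus $I_q$ has $k$-th derivative $O(|\theta|^{\epsilon-k})$ for $k=0,1,2$, where $\epsilon:=1-\max_{i,j}|d_{\zeta,i}-d_{\zeta,j}|>0$.
\end{remark}

\section{Applications}\label{sec:3}

\subsection{Baxter's inequality}
Let $\sum_{j=1}^n\phi_{n,j}X_{-j}$ be the best linear predictor of $X_0$ from $X_{-1},\dots,X_{-n}$. Let $\phi_j=\lim_n\phi_{n,j}$ be the infinite predictor coefficients.

\begin{theorem}\label{thm:Baxter}
Assume {\rm(R)}, {\rm(A)}, and that $w(z)^{-1}\to0$ as $\rho(z)\to0$. Then
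\[
\sum_{j=1}^n\|\phi_{n,j}-\phi_j\|\le C\sum_{j=n+1}^\infty\|\phi_j\|,\qquad n\in\N.
\]
In particular, this holds under {\rm(H)} with $d>0$, and hence for every vector ARFIMA process with differencing orders in $(0,1/2)$.
\end{theorem}

\subsection{A Baxter-type theorem}
For a bounded sequence $\{y_t\}$ in $\C^{q\times q}$, the solutions of the Wiener--Hopf equation and of its finite section are
\[
z_s:=\sum_{t=1}^\infty(T_\infty(w)^{-1})^{s,t}y_t,\qquad z_{s,n}:=\sum_{t=1}^n(T_n(w)^{-1})^{s,t}y_t.
\]
Under (F$_d$), it is shown in \cite{IY} that $\sum_{s\le n}\|z_s-z_{s,n}\|\to0$ if $\{y_t\}$ is summable, or if $\|y_t\|=O(t^{-a})$ with $a>1-2d$. The next theorem contains both statements.

\begin{theorem}\label{thm:Btype}
Assume {\rm(R)}, {\rm(A)}, and $\mu(u)\le Cu^{-d}$ for some $d\in(0,1/2)$. Then
\begin{equation}\label{eq:Btype}
\sum_{s=1}^n\|z_s-z_{s,n}\|\le C\sum_{t=1}^n\frac{(n/t)^d\|y_t\|}{(n+1-t)^{2d}}+C\sum_{t=n+1}^\infty\frac{(n/t)^{1-d}\|y_t\|}{(t-n)^{2d}}.
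\end{equation}
The left-hand side tends to $0$ whenever $\{\|y_t\|\}\in\ell_p$ for some $p<1/(1-2d)$. For $q=1$ and $w=|1-z|^{-2d}$, it is unbounded for some $\{y_t\}\in\ell_{1/(1-2d)}$.
\end{theorem}

Both theorems are proved in Section \ref{sec:8}.

\section{Estimates for the outer factor}\label{sec:4}

In this section and the next we assume (R) and (A). By (R), $|\frac{d}{d\theta}\log(x^*wx)|\le K/\rho$ for $x\ne0$. Hence, for some $L\ge1$,
\begin{equation}\label{eq:gronwall}
(r'/r)^Lw(\zeta e^{\pm ir})\le w(\zeta e^{\pm ir'})\le(r/r')^Lw(\zeta e^{\pm ir}),\qquad0<r'\le r\le r_0.
\end{equation}
In particular, $\log\det w$ is integrable. Also, $w(\zeta e^{\pm ir'})$ is comparable with the mean of $w(\zeta e^{i\theta})$ over $\pm[r'/2,r']$. So (A) gives $w(\zeta e^{\pm ir'})\le C(r/r')w(\zeta e^{\pm ir})$ for all four choices of signs. It follows that $w(\zeta e^{-ir})\asymp w(\zeta e^{ir})$ and
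\begin{equation}\label{eq:mu}
c\Bigl(\frac uv\Bigr)^{1/2}\le\frac{\mu(v)}{\mu(u)}\le C\Bigl(\frac vu\Bigr)^L\quad(1\le u\le v),\qquad\sum_{k=1}^t\mu(k)\le Ct\mu(t).
\end{equation}

For $z\in\overline\D\setminus Z$, choose a point $\zeta\in Z$ nearest to $z$ and put $W(z):=w(\zeta e^{ir_0\rho(z)/2})$. Then $W\asymp w$ on $\T\setminus Z$. Put
\[
\tau(z,\xi):=1+\frac{|z-\xi|}{\rho(z)\wedge\rho(\xi)},
\]
which dominates both $\rho(z)/\rho(\xi)$ and its reciprocal. We have
\begin{equation}\label{eq:temper}
W(\xi)\le C\tau(z,\xi)^{2L}W(z),\qquad z,\xi\in\overline\D\setminus Z.
\end{equation}
If the points of $Z$ chosen for $z$ and $\xi$ coincide, this follows from (\ref{eq:gronwall}). Otherwise $\tau(z,\xi)\ge c/(\rho(z)\wedge\rho(\xi))$, and it follows from $c\rho^LI_q\le W\le C\rho^{-L}I_q$.

The next lemma compares $h^*h$ inside the disk with nearby boundary values, in the spirit of the theory of matrix $A_2$ weights \cite{TV}.

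\begin{lemma}\label{lem:size}
We have $h(z)^*h(z)\asymp W(z)$ for $z\in\D$. Consequently, for $z,\xi$ in $\D$ or almost everywhere on $\T$,
\begin{equation}\label{eq:size}
\|h(z)b(\xi)\|\le C\tau(z,\xi)^L,\qquad\|b(z)\|\le C\mu(2/\rho(z)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in\D$, and let $\mathbb E_z$ denote the Poisson integral at $z$ in the variable $\xi\in\T$. Put $Y:=3|1-\bar z\xi|/(1-|z|)$. Since $|1-\bar z\xi|=|\xi-z|\ge1-|z|$, we have
\[
1+\frac{|\xi-z|}{\rho(z)}\le Y,\qquad1+\frac{|\xi-z|}{|\xi-\zeta|}\le Y\frac{|z-\zeta|}{|\xi-\zeta|}\quad(\zeta\in Z).
\]
The product of all these left-hand sides dominates $\tau(z,\xi)$. As $\mathbb E_z\log Y\le\log6$ and $\mathbb E_z\log|\xi-\zeta|=\log|z-\zeta|$, we get $\mathbb E_z\log\tau(z,\xi)\le C$.

The entries of $h$, and of $b=\operatorname{adj}h/\det h$, belong to the Smirnov class. Every function $f$ in that class satisfies $\log|f(z)|\le\mathbb E_z\log|f|$. Apply this to $y^*hx$ and $x^*by$, where $x\ne0$ and $|y|=1$. By (\ref{eq:temper}),
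\begin{align*}
\log|h(z)x|^2&\le\mathbb E_z\log(x^*wx)\le\log(x^*W(z)x)+C,\\
\log|b(z)^*x|^2&\le\mathbb E_z\log(x^*w^{-1}x)\le\log(x^*W(z)^{-1}x)+C.
\end{align*}
Since $bb^*=(h^*h)^{-1}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:reg}
For $z\in\D$, we have $\|h(z)b'''(z)\|\le C\rho(z)^{-2}(1-|z|)^{-1}$.
\end{lemma}

\begin{proof}
Put $H:=h(z)$, $f:=Hb$, $\delta:=1-|z|$ and $r:=\rho(z)/8$. By (\ref{eq:size}), $\|f(\xi)\|\le C$ and $\|h(\xi)H^{-1}\|\le C$ for $\xi\in\D$ with $|\xi-z|\le4r$. If $\delta\ge r/4$, Cauchy's estimate gives $\|f'''(z)\|\le C\delta^{-3}$, which suffices.

Let $\delta<r/4$. Let $B$ be the disk with center $\xi_0:=z/|z|$ and radius $r$, and let $\mathcal I:=B\cap\T$. The function $f^\circ(\xi):=\{h(1/\bar\xi)H^{-1}\}^*$ is analytic, with norm at most $C$, in $B\setminus\overline\D$. Almost everywhere on $\mathcal I$ we have $f=vf^\circ$, where $v:=Hw^{-1}H^*$. By (R) and Lemma \ref{lem:size}, $\|v^{(k)}\|\le Cr^{-k}$ on $\mathcal I$ for $k=0,1,2$. Hence there is a matrix polynomial $\ell$ of degree at most one such that
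\[
\|\ell\|\le C\ \mbox{ on }B,\qquad\|v(\xi)-\ell(\xi)\|\le Cr^{-2}|\xi-\xi_0|^2\ \mbox{ on }\mathcal I.
\]
Apply Cauchy's formula to $f$ in $B\cap\D$, and move the integral of $\ell f^\circ$ from $\mathcal I$ to the outer arc of $\partial B$. This gives
\[
\frac{\pi i}3f'''(z)=\int_{\partial B\cap\D}\frac{f\,d\xi}{(\xi-z)^4}+\int_{\partial B\setminus\overline\D}\frac{\ell f^\circ\,d\xi}{(\xi-z)^4}+\int_{\mathcal I}\frac{(v-\ell)f^\circ\,d\xi}{(\xi-z)^4}.
\]
The first two integrals are $O(r^{-3})$. The third is at most $Cr^{-2}\int_0^\infty y^2(y+\delta)^{-4}dy\le Cr^{-2}\delta^{-1}$ in norm.
\end{proof}

Let $S_t(z):=\sum_{k=0}^{t-1}b_kz^k$.

\begin{lemma}\label{lem:coef}
The following assertions hold.
\begin{itemize}
\item[(i)] $\|b_k\|\le C\mu(k+1)/(k+1)$ for $k\ge0$.
\item[(ii)] $\|S_t(z)\|\le C\mu(t)(1+t\rho(z))^{1/2}$ for $t\in\N$ and $z\in\T$.
\item[(iii)] If $\mu(u)\to0$ as $u\to\infty$, then $\sum_{k>n}\|b_k\|\ge c\mu(n)$ for $n\in\N$.
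\end{itemize}
\end{lemma}

\begin{proof}
For $k\in\N$, $z\in\T$ and $\xi=e^{-1/k}z$, we have $\rho(\xi)\asymp\rho(z)+1/k$. So (\ref{eq:size}) and (\ref{eq:mu}) give
\begin{equation}\label{eq:bradial}
\|b(e^{-1/k}z)\|\le C\mu(k)(1+k\rho(z))^{1/2}.
\end{equation}
By Lemma \ref{lem:reg}, $\|b'''(e^{-1/k}z)\|\le Ck^3\mu(k)(1+k\rho(z))^{-3/2}$. For $k\ge3$, Cauchy's formula now gives
\[
k^3\|b_k\|\le C\int_\T\|b'''(e^{-1/k}z)\|\,d\sigma\le Ck^2\mu(k),
\]
and (i) follows. By (i) and (\ref{eq:mu}),
\[
\|S_t(z)-b(e^{-1/t}z)\|\le\sum_{k<t}\frac kt\|b_k\|+\sum_{k\ge t}e^{-k/t}\|b_k\|\le C\mu(t).
\]
Together with (\ref{eq:bradial}), this proves (ii).

In (iii) we may assume $\sum\|b_k\|<\infty$. Then $b$ is continuous on $\overline\D$, and it vanishes on $Z$ by (\ref{eq:size}). For $a\ge1$ and $N:=an$, (\ref{eq:mu}) and Lemma \ref{lem:size} give
\[
ca^{-1/2}\mu(n)\le\max_{\zeta\in Z}\|b(e^{-1/N}\zeta)-b(\zeta)\|\le\sum_{k\le n}\frac kN\|b_k\|+\sum_{k>n}\|b_k\|.
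\]
The first sum on the right is at most $Ca^{-1}\mu(n)$. Taking $a$ large proves (iii).
\end{proof}

If $\mu(u)\le Cu^{-d}$ with $d>0$, then $\|S_t\|\le\|b\|+\sum_{k\ge t}\|b_k\|$ gives the sharper estimate
\begin{equation}\label{eq:Sd}
\|S_t(z)\|\le C(t^{-d}+\rho(z)^d),\qquad z\in\T.
\end{equation}

We shall use the following standard consequence of repeated summation by parts. If $\chi$ is smooth with support in $[-2,2]$, then
\begin{equation}\label{eq:kernel}
\Bigl|\sum_{k\in\Z}\chi(k/N)z^k\Bigr|\le C_jN(1+N|1-z|)^{-j},\qquad N\ge1,\ z\in\T,\ j\in\N,
\end{equation}
where $C_j$ depends only on $j$ and on bounds for $\chi,\dots,\chi^{(j)}$.

\begin{lemma}\label{lem:approx}
There are matrix polynomials $Q_n$ of degree less than $n$ such that $E_n:=I_q-hQ_n$ satisfies, for each fixed $a\in[0,1)$,
\[
\int_\T\|E_n\|^2(1+n\rho)^2d\sigma\le\frac Cn,\qquad\int_\T\|E_n\|(1+n\rho)^ad\sigma\le\frac Cn,\qquad n\in\N.
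\]
\end{lemma}

\begin{proof}
For $n<8/r_0$, take $Q_n:=0$. For the other $n$, let $Q_n(z):=\sum_{k\ge0}\nu(k/n)b_kz^k$, where $\nu$ is smooth, equals $1$ on $[-1/2,1/2]$, and vanishes outside $(-1,1)$. It suffices to prove that
\begin{equation}\label{eq:two}
\|E_n\|\le C(n\rho)^{-2}\ \mbox{ a.e.\ on }\{n\rho\ge1\},\qquad\int_{\{n\rho<1\}}\|E_n\|^2d\sigma\le C/n.
\end{equation}

Let $z\in\T$ with $n\rho(z)\ge1$, and let $N\ge n$ and $0<\varrho<1$. Comparing Fourier coefficients, we have
\[
(Q_{2N}-Q_N)(\varrho z)=N^{-3}\int_\T\Bigl\{\sum_k\chi(k/N)(z\bar y)^k\Bigr\}\,\xi^3b'''(\xi)\,d\sigma(y),\qquad\xi:=e^{-1/N}y,
\]
where
\[
\chi(u):=\frac{\{\nu(u/2)-\nu(u)\}\,e^u\varrho^{Nu}}{u(u-1/N)(u-2/N)}\quad(u\ge1/2),\qquad\chi(u):=0\quad(u<1/2).
\]
The derivatives of $\chi$ are bounded uniformly in $N$ and $\varrho$. Put $Y:=1+N|z-y|$. Since $\rho(z)$ and $\rho(\xi)$ are at least $1/(2N)$, we have $\tau(z,\xi)\le CY$. By Lemmas \ref{lem:size} and \ref{lem:reg},
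\[
\|h(z)b'''(\xi)\|\le\|h(z)b(\xi)\|\,\|h(\xi)b'''(\xi)\|\le CY^{L+2}N\rho(z)^{-2}.
\]
So (\ref{eq:kernel}) with $j\ge L+4$ gives $\|h(z)(Q_{2N}-Q_N)(\varrho z)\|\le C(N\rho(z))^{-2}$. Sum over $N=n,2n,4n,\dots$ and let $\varrho\to1$. This proves the first part of (\ref{eq:two}).

Now let $n\rho(z)<1$, let $\zeta\in Z$ be nearest to $z$, and put $z_n:=e^{-1/n}z$. With $\chi(u):=\nu(u)e^u$,
\[
Q_n(z)=\int_\T\Bigl\{\sum_k\chi(k/n)(z\bar y)^k\Bigr\}\,b(e^{-1/n}y)\,d\sigma(y).
\]
By (\ref{eq:size}) and (\ref{eq:kernel}), $\|h(z_n)Q_n(z)\|\le C$. Since $W(z_n)\asymp w(\zeta e^{2i/n})$, we get
\[
\|h(z)Q_n(z)\|^2\le C\|h(z)b(z_n)\|^2\le C\tr\{w(z)w(\zeta e^{2i/n})^{-1}\}.
\]
Condition (A) with $r=2/n$ gives the second part of (\ref{eq:two}).
\end{proof}

\section{Key upper bound and proof of Theorem \ref{thm:general}}\label{sec:5}

Let $\mathcal P_n$ be the space of $\C^q$-valued polynomials of degree less than $n$, and let $\Pi_n$ be the orthogonal projection of $H_2^q$ onto $h\mathcal P_n$. We apply $\Pi_n$ to matrix functions column by column. For such functions we write $\langle f_1,f_2\rangle:=\int_\T\tr(f_1^*f_2)\,d\sigma$, with norm $\|\cdot\|_2$. Put
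\[
\psi_t(z):=\sum_{\ell=1}^tb_{t-\ell}^*z^{\ell-1},\qquad u_{n,t}:=(I-\Pi_n)\psi_t.
\]
On $\T$ we have $\psi_t=z^{t-1}S_t^*$. For $f\in H_2^q$, the integral $\int\psi_t^*f\,d\sigma$ is the coefficient of $z^{t-1}$ in $bf$. Also, (\ref{eq:Tinf}) says that $(T_\infty(w)^{-1})^{s,t}=\int\psi_s^*\psi_t\,d\sigma$.

Choose matrix polynomials $\varphi_m(z)=\sum_{s=1}^mp_m(s)z^{s-1}$ such that the columns of $h\varphi_m$ form an orthonormal basis of $h\mathcal P_m\ominus h\mathcal P_{m-1}$. Set $p_m(s):=0$ for $s>m$. Then $p_m(s)=\int\psi_s^*h\varphi_m\,d\sigma$. The block matrix $U_n$ with $(s,m)$ block $p_m(s)$ satisfies $U_n^*T_n(w)U_n=I_{qn}$, so that
\begin{equation}\label{eq:chol}
(T_n(w)^{-1})^{s,t}=\sum_{m=1}^np_m(s)p_m(t)^*=\int_\T\psi_s^*\,\Pi_n\psi_t\,d\sigma.
\end{equation}
Since $\Pi_n$ increases to the identity,
\begin{equation}\label{eq:Theta}
\Theta_n^{s,t}=\int_\T u_{n,s}^*u_{n,t}\,d\sigma=\sum_{m=n+1}^\infty p_m(s)p_m(t)^*.
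\end{equation}

If $f$ is a matrix polynomial of degree at most $n-N$, then the columns of $hQ_Nf$ lie in $h\mathcal P_n$. Thus $\|(I-\Pi_n)f\|_2\le\|E_Nf\|_2$, and Lemma \ref{lem:approx} shows that, for such $f$,
\begin{equation}\label{eq:jackson}
\|f\|\le A(1+N\rho)\ \mbox{ on }\T\quad\Longrightarrow\quad\|(I-\Pi_n)f\|_2\le CAN^{-1/2}.
\end{equation}

As in \cite{IY}, we also use the time-reversed symbol $\tilde w(z):=w(\bar z)$, and we mark the objects attached to it with a tilde. It satisfies (R) and (A), with $\tilde\mu\asymp\mu$. Reversing the order of the blocks turns $T_m(w)$ into $T_m(\tilde w)$. Hence, by (\ref{eq:chol}),
\begin{equation}\label{eq:reverse}
p_m(s)p_m(m)^*=(T_m(w)^{-1})^{s,m}=(T_m(\tilde w)^{-1})^{m+1-s,1}.
\end{equation}

\begin{proposition}\label{prop:key}
We have $\|p_m(m)^{\pm1}\|\le C$ and
\begin{align}
&\|p_m(s)p_m(m)^*-\tilde b_{m-s}\tilde b_0^*\|\le C\mu(m+1-s)/m,&&m/2\le s\le m,\label{eq:key1}\\
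&\|p_m(s)\|\le CP_m(s),&&1\le s\le m.\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}
Let $j\le m$ and $j\le(m/2)+1$. Lemma \ref{lem:coef}(ii) and (\ref{eq:jackson}), applied to $\tilde w$ with $N=m+1-j\ge m/2$, give
\begin{equation}\label{eq:ubound}
\|\tilde u_{m,j}\|_2\le C\mu(j)m^{-1/2}.
\end{equation}
By (\ref{eq:Theta}) and the Cauchy--Schwarz inequality, $\|\tilde\Theta_m^{j,1}\|\le C\mu(j)/m$. In view of (\ref{eq:reverse}) and (\ref{eq:Tinf}), this is (\ref{eq:key1}), with $j=m+1-s$. Next, (\ref{eq:reverse}) and (\ref{eq:chol}) show that $p_m(m)p_m(m)^*$ increases from $\gamma(0)^{-1}$ to $\tilde b_0\tilde b_0^*$. So $p_m(m)^{\pm1}$ is bounded. For $s\ge m/2$, (\ref{eq:key2}) now follows from (\ref{eq:key1}), Lemma \ref{lem:coef}(i) and (\ref{eq:mu}).

Let $s<m/2$. By (\ref{eq:reverse}), $\varphi_m(z)p_m(m)^*=z^{m-1}F(\bar z)$ on $\T$, where $F(z):=\sum_j(T_m(\tilde w)^{-1})^{j,1}z^{j-1}$. By (\ref{eq:chol}), $\tilde hF=\tilde\Pi_m\tilde\psi_1=\tilde b_0^*-\tilde u_{m,1}$. Since $h(z)^*h(z)=\tilde h(\bar z)^*\tilde h(\bar z)$, we obtain
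\[
\|h(z)\varphi_m(z)\|\le C\{1+\|\tilde u_{m,1}(\bar z)\|\}\quad\mbox{a.e.\ on }\T.
\]
Put $N:=m-s>m/2$. The columns of $hQ_N\psi_s$ lie in $h\mathcal P_{m-1}$, so they are orthogonal to those of $h\varphi_m$. Therefore $p_m(s)=\int(E_N\psi_s)^*h\varphi_m\,d\sigma$. By (\ref{eq:ubound}) and Lemmas \ref{lem:coef}(ii) and \ref{lem:approx},
\[
\|p_m(s)\|\le C\int_\T\|E_N\psi_s\|\,d\sigma+Cm^{-1/2}\|E_N\psi_s\|_2\le C\mu(s)/m.
\]
This is (\ref{eq:key2}) for $s<m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Insert (\ref{eq:key2}) into (\ref{eq:Theta}).
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:6}

In this section we assume (H) with $d\ne0$, so that $\mu(u)\asymp u^{-d}$. We first find the asymptotics of $b_k$. Imaginary exponents can occur in them when the memory parameters differ or $G_\zeta^+\ne G_\zeta^-$.

\begin{lemma}\label{lem:asym}
There are a finite set $\mathcal L\subset\R$ and matrices $c_{\zeta,\lambda}$ $(\zeta\in Z,\ \lambda\in\mathcal L)$, not all zero, such that $c_{\zeta,\lambda}c_{\zeta,\lambda'}^*=0$ for $\lambda\ne\lambda'$ and
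\begin{align}
b_k&=k^{-1-d}\Bigl\{\sum_{\zeta,\lambda}c_{\zeta,\lambda}\bar\zeta^kk^{i\lambda}+o(1)\Bigr\},&&k\to\infty,\label{eq:basym}\\
S_t(\zeta)&=t^{-d}\Bigl\{\sum_\lambda\frac{c_{\zeta,\lambda}}{i\lambda-d}t^{i\lambda}+o(1)\Bigr\},&&t\to\infty,\ \zeta\in Z.\label{eq:Sasym}
\end{align}
\end{lemma}

\begin{proof}
We begin near one point of $Z$, which we take to be $1$ to simplify the notation. Two positive definite matrices can be diagonalized simultaneously by a congruence. Hence there are an invertible matrix $J$ and a real diagonal matrix $\Lambda$ with
\[
J^*e^{\pm\pi\Lambda}J=e^{\pm i\pi D/2}G^\pm e^{\mp i\pi D/2}.
\]
Put $h_0(z):=(1-z)^{i\Lambda}J(1-z)^{-D}V$ and $R:=hh_0^{-1}$. Let $B$ be a small disk centered at $1$, and let $\mathcal I:=B\cap\T$. In $B\cap\D$ we have $h_0^*h_0\asymp V^*|1-z|^{-2D}V\asymp W$. So $R$ and $R^{-1}$ are bounded there, by Lemma \ref{lem:size}. As $\theta\to\pm0$,
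\[
h_0(e^{i\theta})=\{|\theta|^{i\Lambda}e^{\pm\pi\Lambda/2}Je^{\pm i\pi D/2}+O(|\theta|)\}\,|\theta|^{-D}V.
\]
Thus (H) and the choice of $J$ give $R^*R=I_q+O(|\theta|^\epsilon)$ on $\mathcal I$.

The function $R^\circ(\xi):=\{R(1/\bar\xi)^*\}^{-1}$ is bounded and analytic in $B\setminus\overline\D$, and $R-R^\circ=O(|\theta|^\epsilon)$ on $\mathcal I$. By Cauchy's formula, the expression
\[
\frac1{2\pi i}\Bigl\{\int_{\partial B\cap\D}\frac{R\,d\xi}{\xi-z}+\int_{\partial B\setminus\overline\D}\frac{R^\circ\,d\xi}{\xi-z}+\int_{\mathcal I}\frac{(R-R^\circ)\,d\xi}{\xi-z}\Bigr\}
\]
equals $R(z)$ in $B\cap\D$ and $R^\circ(z)$ in $B\setminus\overline\D$. By dominated convergence, it has one and the same limit $U$ as $z\to1$ nontangentially from either side. Hence $U=(U^*)^{-1}$, and, nontangentially,
\[
b(z)=V^{-1}(1-z)^DJ^{-1}(1-z)^{-i\Lambda}\{U^*+o(1)\}.
\]

Let $\pi_d$ be the projection onto the kernel of $D-dI_q$, and $\pi'_\lambda$ the projection onto the kernel of $\Lambda-\lambda I_q$. Put $e_{1,\lambda}:=V^{-1}\pi_dJ^{-1}\pi'_\lambda U^*$, and define $e_{\zeta,\lambda}$ in the same way at each $\zeta\in Z$. Then $e_{\zeta,\lambda}e_{\zeta,\lambda'}^*=0$ for $\lambda\ne\lambda'$. By the definition of $d$, not all the $e_{\zeta,\lambda}$ vanish. Let
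\[
f(z):=b(z)-\sum_{\zeta,\lambda}e_{\zeta,\lambda}(1-\bar\zeta z)^{d-i\lambda}.
\]
Near each $\zeta\in Z$, $f$ is the sum of a function analytic at $\zeta$ and a function that is $o(\rho^d)$ nontangentially. By Cauchy's estimates, $f'''=o(\rho^{d-3})$ nontangentially at each $\zeta$. By Lemma \ref{lem:reg}, $\|f'''(z)\|\le C\rho(z)^{d-2}(1-|z|)^{-1}$ in $\D$. Substituting $z=\zeta e^{iy/k}$ near $\zeta$ and using dominated convergence, we get
\[
\int_\T\|f'''(e^{-1/k}z)\|\,d\sigma=o(k^{2-d}).
\]
So the Taylor coefficients of $f$ are $o(k^{-1-d})$. This proves (\ref{eq:basym}), with $c_{\zeta,\lambda}:=e_{\zeta,\lambda}/\Gamma(i\lambda-d)$. Note that $i\lambda-d$ is not a pole of $\Gamma$.

To obtain (\ref{eq:Sasym}), sum (\ref{eq:basym}) directly if $d<0$. If $d>0$, use $S_t(\zeta)=-\sum_{k\ge t}b_k\zeta^k$, which holds because $b(\zeta)=0$. In both cases the terms belonging to the other points of $Z$ are $o(t^{-d})$, by summation by parts.
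\end{proof}

We need a consequence of almost periodicity. For $\eta>0$, the sets
\[
\mathcal B_\eta:=\{k\in\Z:\max_{\zeta\in Z}|\zeta^k-1|\le\eta\},\qquad\{y\in\R:\max_{\lambda\in\mathcal L}|e^{i\lambda y}-1|\le\eta/2\}
\]
have bounded gaps. Hence there is $c_\eta>0$ with the following property. For all $t\in\N$ and all $X\ge1/c_\eta$, at least $c_\eta X$ integers $s\in[c_\eta X,X]$ satisfy
\begin{equation}\label{eq:recur}
s-t\in\mathcal B_\eta,\qquad\max_{\lambda\in\mathcal L}|(s/t)^{i\lambda}-1|\le\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $u_t$ for $u_{n,t}$. By (\ref{eq:Theta}), $q\Delta_n^{s,t}\ge|\langle u_s,u_t\rangle|$. Therefore, for $a>0$,
\begin{equation}\label{eq:close}
\|au_s-u_t\|_2\le\tfrac12\|u_t\|_2\quad\Longrightarrow\quad\Delta_n^{s,t}\ge\|u_t\|_2^2/(2qa).
\end{equation}
We assume $t_0\le t\le n$, and we enlarge $t_0$ finitely many times below.

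\medskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{eq:diag1}
\|u_t\|_2\ge c\,t^{-d}n^{-1/2}.
\end{equation}
Fix $\zeta$ such that some $c_{\zeta,\lambda}$ is nonzero. Fix a smooth $\chi\ge0$ supported in $[1,2]$ and so concentrated that $\hat\chi(\lambda):=\int\chi(x)x^{-1-d+i\lambda}dx\ne0$ for all $\lambda\in\mathcal L$. For $N\ge n$, put
\[
f:=\sum_k\chi((k-t)/N)\,\bar\zeta^{k-t}\psi_k.
\]
Only indices $k>n$ occur. So $f$ is orthogonal to $h\mathcal P_n$, and $\langle f,\psi_t\rangle=\langle f,u_t\rangle$.

We have $\|f\|_2\le CN^{(1/2)-d}$. For $d<0$, this is because $f$ has at most $3N$ coefficients, each of norm at most $CN^{-d}$. For $d>0$, $f$ is the analytic projection of $b^*\sum_k\chi((k-t)/N)\bar\zeta^{k-t}z^{k-1}$. By (\ref{eq:size}) and (\ref{eq:kernel}), this function is bounded by $C|z-\zeta|^dN(1+N|z-\zeta|)^{-1}$, which gives the claim.

By (\ref{eq:Tinf}),
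\[
\langle f,\psi_t\rangle=\tr\sum_{j<t}\Bigl\{\sum_k\chi((k-j)/N)\zeta^kb_k\Bigr\}(\zeta^jb_j)^*.
\]
Replacing $\chi((k-j)/N)$ by $\chi(k/N)$ changes this by at most $C\sum_{j<t}jN^{-1-d}\|b_j\|\le Ct^{1-d}N^{-1-d}$. So Lemma \ref{lem:asym} gives, as $t\to\infty$ and uniformly in $N\ge t$,
\[
(Nt)^d\langle f,\psi_t\rangle=F(\log(N/t))+O(t/N)+o(1),\qquad
F(y):=-\sum_\lambda\frac{\hat\chi(\lambda)\tr(c_{\zeta,\lambda}c_{\zeta,\lambda}^*)}{d+i\lambda}e^{i\lambda y}.
\]
Since $F$ is almost periodic and not identically zero, $|F|\ge c$ on a set with bounded gaps. We can therefore choose $N\asymp n$, with $n/N$ small, so that $|\langle f,\psi_t\rangle|\ge c(Nt)^{-d}$ for $t\ge t_0$. The Cauchy--Schwarz inequality yields (\ref{eq:diag1}).

\medskip\noindent{\bf Step 2.} We treat $t\le\eta_1n$, for a suitable $\eta_1>0$. Let $\eta\in(0,1/2)$ and $t\le\eta n$. Take $s$ as in (\ref{eq:recur}), with $X=\eta n$. Then $s\ge c_\eta t_0$. By (\ref{eq:Sasym}), if $t_0$ is large in terms of $\eta$, then $\|s^d\psi_s(\zeta)-t^d\psi_t(\zeta)\|\le C\eta$ for all $\zeta\in Z$.

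We have $\|S_t'\|\le Ct^{1-d}$ on $\overline\D$ and $\|S_t(\zeta)\|\le Ct^{-d}$. Hence $\|\psi_t(z)-\psi_t(\zeta)\|\le Ct^{1-d}|z-\zeta|$ on $\T$, and likewise for $s$. It follows that
\[
\|s^d\psi_s-t^d\psi_t\|\le C\eta(1+n\rho)\quad\mbox{on }\T,
\]
with $C$ independent of $\eta$. By (\ref{eq:jackson}) with $N=[n/2]$, we get $\|s^du_s-t^du_t\|_2\le C\eta n^{-1/2}$. Fix $\eta=\eta_1$ so small that (\ref{eq:diag1}) and (\ref{eq:close}) apply. Then $\Delta_n^{s,t}\ge c(st)^{-d}/n$ for at least $cn$ values $s\asymp n$. Thus $C_{t,n}\ge c(nt)^{-d}\ge c\,\omega_{t,n}$.

\medskip\noindent{\bf Step 3.} For $d<0$, we treat $t'\le\eta_2n$, for a suitable $\eta_2>0$. Let $t\ge n/2$. By (\ref{eq:chol}), (\ref{eq:key2}) and (\ref{eq:Ppower}),
\[
\sum_{s=1}^n\|(T_n(w)^{-1})^{s,t}\|\le\sum_{m=t}^n\|p_m(t)\|\sum_{s=1}^m\|p_m(s)\|\le C(nt')^{-d}.
\]
Now let $\eta\in(0,1/2)$, and take $s$ as in (\ref{eq:recur}) with $X=\eta t$. For $t_0$ large in terms of $\eta$, Lemma \ref{lem:asym} and the bound $\sum_{j<s}\|b_j\|\le Cs^{-d}$ give
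\begin{align*}
\tr(T_\infty(w)^{-1})^{t,s}&=\tr\sum_{j<s}b_{t-s+j}b_j^*
=t^{-1-d}\Bigl\{\tr\sum_{\zeta,\lambda}c_{\zeta,\lambda}\bar\zeta^{t-s}t^{i\lambda}S_s(\zeta)^*+O(\eta s^{-d})\Bigr\}\\
&=t^{-1-d}s^{-d}\Bigl\{\sum_{\zeta,\lambda}\frac{\tr(c_{\zeta,\lambda}c_{\zeta,\lambda}^*)}{-d-i\lambda}+O(\eta)\Bigr\}.
\end{align*}
The last sum has positive real part, since $d<0$. Fixing a small $\eta$ and summing over these $s$, we get $\sum_{s\le n}\|(T_\infty(w)^{-1})^{s,t}\|\ge cn^{-2d}$. Hence $C_{t,n}\ge cn^{-2d}-C(nt')^{-d}$. This is at least $c\,\omega_{t,n}$ if $t'\le\eta_2n$ and $\eta_2$ is small.

\medskip\noindent{\bf Step 4.} For $d>0$, we show that there is $\eta_2>0$ such that, for $t'\le\eta_2n$,
\begin{equation}\label{eq:diag2}
\|u_t\|_2\ge c\,(t')^{-(1/2)-d}.
\end{equation}
By Lemma \ref{lem:coef}(i) and (iii), there is a constant $a>1$ with $\sum_{t'\le k\le at'}\|\tilde b_k\|\ge c(t')^{-d}$. If $\eta_2$ is small, then all these $k$ are at most $t$, and (\ref{eq:key1}) gives $\|\tilde b_k\|\le C\|p_{t+k}(t)\|+Ck^{-d}/n$. Since $t+k>n$, (\ref{eq:Theta}) and the Cauchy--Schwarz inequality yield
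\[
c(t')^{-d}\le C(t')^{1/2}\|u_t\|_2+C(t')^{1-d}/n.
\]
For small $\eta_2$, this is (\ref{eq:diag2}).

\medskip\noindent{\bf Step 5.} It remains to treat $t>\eta_1n$, with the extra condition $t'>\eta_2n$ if $d<0$. In these cases $\omega_{t,n}\asymp(t')^{-2d}$ and $t^{-d}\le C(t')^{-d}$. Moreover (\ref{eq:diag2}) holds, by Step 1 or Step 4.

Let $0<\eta\le\eta_1/2$, and let $s=t-k$, where $k\in\mathcal B_\eta$ and $0\le k\le\eta t'$. Then $s\ge t/2$, and on $\T$
\[
\psi_t-\psi_s=z^{t-1}(S_t-S_s)^*+(z^k-1)\psi_s.
\]
Here $\|S_t-S_s\|\le C\eta(t')^{-d}$, and
\[
|z^k-1|\le\min\{2,\ \eta(1+t'\rho)\}\le\{2\eta(1+t'\rho)\}^{1/2}.
\]
Also $\|\psi_s\|\le C(t')^{-d}(1+t'\rho)^{1/2}$, by (\ref{eq:Sd}) if $d>0$ and by Lemma \ref{lem:coef}(i) if $d<0$. So (\ref{eq:jackson}) with $N=t'$ gives
\[
\|u_t-u_s\|_2\le C\eta^{1/2}(t')^{-(1/2)-d}.
\]
For a small fixed $\eta$, (\ref{eq:diag2}) and (\ref{eq:close}) yield $\Delta_n^{s,t}\ge c(t')^{-1-2d}$. Since $\mathcal B_\eta$ contains $0$ and has bounded gaps, there are at least $ct'$ such $s$. Thus $C_{t,n}\ge c(t')^{-2d}$, and the proof is complete.
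\end{proof}

\section{Proof of Theorem \ref{thm:const}}\label{sec:7}

We compare $w$ with the symbol $|1-z|^{-2d}I_q$, whose outer factor is $h^0:=(1-z)^{-d}I_q$. Objects attached to it carry a superscript $0$. Define $\beta_k$ and $A_k$ by $(1-z)^d=\sum\beta_kz^k$ and $(1-z)^{d-1}=\sum A_kz^k$. Hosking's formula \cite{H} for the finite predictor coefficients of the ARFIMA$(0,d,0)$ process states that we may take
\begin{equation}\label{eq:hosking}
p_m^0(s)=\kappa_m\frac{\beta_{m-s}A_{s-1}}{A_{m-1}}I_q,\qquad1\le s\le m,
\end{equation}
where $\kappa_m>0$ and $\kappa_m\to1$. Recall that $\beta_k\sim k^{-1-d}/\Gamma(-d)$ and $A_k\sim k^{-d}/\Gamma(1-d)$.

\begin{proof}[Proof of Theorem \ref{thm:const}]
Write $g_\sharp^{-1}=\sum r_jz^j$, and put $N:=[\sqrt n]$. The Taylor coefficients of $g_\sharp^{\pm1}$ decay geometrically. So the Taylor polynomials of degree $N$ of $g_\sharp^{\pm1}$ approximate these functions on $\T$ with error $O(\epsilon_n)$, where $\epsilon_n:=e^{-c\sqrt n}$. Multiplying by these polynomials, we see that each $f\in h^0\mathcal P_{n-N}$ lies within $C\epsilon_n\|f\|_2$ of $h\mathcal P_n$. In the same way, each $f\in h\mathcal P_n$ lies within $C\epsilon_n\|f\|_2$ of $h^0\mathcal P_{n+N}$. Therefore, as operators,
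\begin{equation}\label{eq:sandwich}
0\le\Pi_n-\Pi_{n-N}^0+C\epsilon_nI\le\Pi_{n+N}^0-\Pi_{n-N}^0+2C\epsilon_nI.
\end{equation}

Fix $\delta'\in(\delta,1)$, and let $s,t\le\delta'n$ and $m>n-N$. Put $\hat p_m(s):=\int\psi_s^*h^0\varphi_m^0\,d\sigma$, which is the coefficient of $z^{s-1}$ in $g_\sharp^{-1}\varphi_m^0$. By (\ref{eq:hosking}),
\[
\hat p_m(s)=\frac{\kappa_m}{A_{m-1}}\sum_{j<s}r_j\beta_{m-s+j}A_{s-1-j}.
\]
Here $\beta_{m-s+j}=\beta_{m-s}\{1+O(j/m)\}$, $\sum_{j<s}r_jA_{s-1-j}=S_s(1)$, and $\sum_{j<s}j\|r_j\|A_{s-1-j}\le Cs^{-d}$. Hence, uniformly as $n\to\infty$,
\[
\hat p_m(s)=-d\,m^d(m-s)^{-1-d}\{S_s(1)+o(s^{-d})\}.
\]
In particular, $\|\hat p_m(s)\|\le Cs^{-d}/m$. Also $\|\psi_s\|_2\le C$. So (\ref{eq:sandwich}) and the Cauchy--Schwarz inequality for positive operators give
\begin{align*}
\Theta_n^{s,t}&=\sum_{m>n-N}\hat p_m(s)\hat p_m(t)^*+O((st)^{-d}N/n^2)\\
&=\frac{d^2}n\,k(s/n,t/n)\,S_s(1)S_t(1)^*+o((st)^{-d}/n).
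\end{align*}

As $s\to\infty$, we have $s^dS_s(1)\to g_\sharp(1)^{-1}/\Gamma(1-d)$. Summing over $s\le\delta'n$, we obtain, uniformly in $t\le\delta n$,
\[
n^d\sum_{s\le\delta'n}\Delta_n^{s,t}=\frac{d^2}{\Gamma(1-d)}\|g_\sharp(1)^{-1}S_t(1)^*\|\int_0^{\delta'}x^{-d}k(x,t/n)\,dx+o(t^{-d}).
\]
By (\ref{eq:entry}), for large $n$ the remaining $s$ contribute at most $C(1-\delta')^{1-d}t^{-d}$ to $n^dC_{t,n}$, with $C$ independent of $\delta'$. Moreover $k(x,y)\le C(1-x)^{-d}$ for $y\le\delta$. Letting $\delta'\to1$ proves the first assertion. The two limits follow from it, since $\Phi$ is continuous and $\|g_\sharp(1)^{-1}\|=\|g(1)^{-1}\|$.
\end{proof}

\begin{remark}\label{rem:pure}
Let $q=1$ and $w=|1-z|^{-2d}$, with $0<d<1/2$. By (\ref{eq:hosking}), $-p_m(s)\asymp(m/s)^d(m+1-s)^{-1-d}$ for $s<m$. So (\ref{eq:Theta}) shows that all the $\Theta_n^{s,t}$ are positive, and that the entrywise bound (\ref{eq:entry}) is attained, up to a constant, for all $s$, $t$ and $n$.
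\end{remark}

\section{Proofs of Theorems \ref{thm:Baxter} and \ref{thm:Btype}}\label{sec:8}

\begin{proof}[Proof of Theorem \ref{thm:Baxter}]
Put $m:=n+1$. By the Yule--Walker equations, the last block column of $T_m(w)^{-1}$ is $(-\phi_{n,n},\dots,-\phi_{n,1},I_q)^*$ multiplied on the right by its last block. Thus
\[
\phi_{n,j}^*=-\{p_m(m-j)p_m(m)^*\}\{p_m(m)p_m(m)^*\}^{-1},\qquad\phi_j^*=-\tilde b_j\tilde b_0^{-1}.
\]
For $j\le m/2$, Proposition \ref{prop:key} and Lemma \ref{lem:coef}(i) give $\|\phi_{n,j}-\phi_j\|\le C\mu(j)/n$. For $m/2<j\le n$, they give $\|\phi_{n,j}\|\le C\mu(m-j)/n$ and $\|\phi_j\|\le C\mu(n)/n$. By (\ref{eq:mu}), it follows that $\sum_{j\le n}\|\phi_{n,j}-\phi_j\|\le C\mu(n)$. On the other hand, Lemma \ref{lem:coef}(iii) applied to $\tilde w$ gives $\sum_{j>n}\|\phi_j\|\ge c\mu(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Btype}]
As in \cite{IY}, we start from
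\[
z_s-z_{s,n}=\sum_{t\le n}\Theta_n^{s,t}y_t+\sum_{t>n}(T_\infty(w)^{-1})^{s,t}y_t.
\]
By Theorem \ref{thm:upper}, the first sum produces the first term in (\ref{eq:Btype}).

For $s<t$, put $N:=t-s$. The columns of $hQ_N\psi_s$ lie in $h\mathcal P_{t-1}$, so that $(T_\infty(w)^{-1})^{t,s}=\int\psi_t^*E_N\psi_s\,d\sigma$. By (\ref{eq:Sd}) and Lemma \ref{lem:approx} with $a=2d$,
\[
\|(T_\infty(w)^{-1})^{s,t}\|\le CN^{-d}(s\wedge N)^{-d}\int_\T\|E_N\|(1+N\rho)^{2d}d\sigma\le CN^{-1-d}(s\wedge N)^{-d}.
\]
The sum of this over $s\le n$ is at most $C(t-n)^{-2d}$ for $n<t\le2n$, and at most $Cn^{1-d}t^{-1-d}$ for $t>2n$. This proves (\ref{eq:Btype}).

We may assume $p\ge1$. If $p<1/(1-2d)$, then the conjugate exponent $p'$ exceeds $1/(2d)$. The weights of $\|y_t\|$ in (\ref{eq:Btype}) are then bounded in $\ell_{p'}$ uniformly in $n$, and they tend to $0$ for each fixed $t$. The convergence follows by H\"older's inequality and the density of finitely supported sequences in $\ell_p$.

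Finally, let $q=1$, $w=|1-z|^{-2d}$ and $p=1/(1-2d)$. By Remark \ref{rem:pure}, the functional $\{y_t\}\mapsto\sum_{s\le n}(z_s-z_{s,n})$ on $\ell_p$ has the coefficient $C_{t,n}$ at each $t\le n$. By Theorem \ref{thm:main},
\[
\sum_{t\le n}C_{t,n}^{1/(2d)}\ge c\sum_{t_0\le t\le n}(n+1-t)^{-1}\to\infty.
\]
So the norms of these functionals are unbounded, and the Banach--Steinhaus theorem gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. Baxter, An asymptotic result for the finite predictor, \emph{Math. Scand.} 10 (1962), 137--144.

\bibitem{DPS} D. Damanik, A. Pushnitski and B. Simon, The analytic theory of matrix orthogonal polynomials, \emph{Surv. Approx. Theory} 4 (2008), 1--85.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, \emph{Ann. of Math.} 174 (2011), 1243--1299.

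\bibitem{HL} H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, \emph{Acta Math.} 99 (1958), 165--202.

\bibitem{H} J. R. M. Hosking, Fractional differencing, \emph{Biometrika} 68 (1981), 165--176.

\bibitem{I23} A. Inoue, Explicit formulas for the inverses of Toeplitz matrices, with applications, arXiv:2105.01165.

\bibitem{IK} A. Inoue and Y. Kasahara, Explicit representation of finite predictor coefficients and its applications, \emph{Ann. Statist.} 34 (2006), 973--993.

\bibitem{IKP} A. Inoue, Y. Kasahara and M. Pourahmadi, Baxter's inequality for finite predictor coefficients of multivariate long-memory stationary processes, \emph{Bernoulli} 24 (2018), 1202--1232; arXiv:1507.02848.

\bibitem{IY} A. Inoue and J. Yang, Local approximations of inverse block Toeplitz matrices and Baxter-type theorems for long-memory processes, arXiv:2304.00470.

\bibitem{MMS} A. Mart\'{\i}nez-Finkelshtein, K. T.-R. McLaughlin and E. B. Saff, Asymptotics of orthogonal polynomials with respect to an analytic weight with algebraic singularities on the circle, arXiv:math/0605715.

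\bibitem{R} P. Rambour, Orthogonal polynomials with respect of a class of Fisher--Hartwig symbols, arXiv:1406.1806.

\bibitem{RS} P. Rambour and A. Seghier, Asymptotic inversion of Toeplitz matrices with one singularity in the symbol, \emph{C. R. Math. Acad. Sci. Paris} 347 (2009), 489--494.

\bibitem{TV} S. Treil and A. Volberg, Wavelets and the angle between past and future, \emph{J. Funct. Anal.} 143 (1997), 269--308.

\bibitem{WM} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes, I, \emph{Acta Math.} 98 (1957), 111--150.

\bibitem{Y} J. Yang, On the asymptotic behavior of a finite section of the optimal causal filter, arXiv:2302.02613.

\end{thebibliography}

\end{document}
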